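\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Descent and Cusp Forms for the Six-fold Cover of $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedberg and Ginzburg obtained square-integrable functions on the six-fold cover of $SL_2$ by descent from the cubic theta representation of $Sp_4$. They expressed some of the Fourier coefficients of these functions by Gauss sums, and conjectured that the descent is the sextic theta representation. We decompose this descent completely. It is a multiplicity-free sum of irreducible automorphic representations, one for each set consisting of an even number of finite places. The empty set gives the theta representation, and all the other summands are cuspidal. Thus the conjecture is false, and we prove the statement that replaces it. We then extend the Gauss sum formula of Friedberg and Ginzburg to every vector in every summand, with no congruence condition on the index. This gives an infinite family of cusp forms on the six-fold cover whose coefficients at squares are known in closed form. We also show that the conjecture fails for the descent from $SO_7$.
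\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field containing the $n$-th roots of unity. When $n>2$, a genuine representation of the $n$-fold cover of $SL_2$ usually has more than one local Whittaker functional. The Fourier coefficients of an automorphic form on this group are therefore not determined by its Hecke eigenvalues, and closed formulas for them are rare. Patterson \cite{Pa} found the coefficients of the cubic theta function, and Patterson and Piatetski-Shapiro \cite{P-PS} constructed its cuspidal analogues. In both cases the Whittaker functional happens to be unique. Flicker \cite{Fl} obtained cuspidal analogues of theta functions on all covers of $GL_2$ from the trace formula, a method which does not produce Fourier coefficients. For $n=6$ uniqueness fails even for the theta function. Chinta, Friedberg and Hoffstein \cite{C-F-H} conjectured that its coefficients at squares are convolutions of two cubic Gauss sums, and Br\"oker and Hoffstein \cite{Br-Ho} tested this numerically.

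Friedberg and Ginzburg \cite{F-G} approached the sextic case by descent. Let $\Theta$ be the theta representation of the triple cover of $Sp_4$. The Fourier--Jacobi coefficients of $\Theta$ span a space $\sigma$ of functions on the six-fold cover of $SL_2$. Theorem~1 of \cite{F-G} states that a suitable function in $\sigma$ satisfies the formula predicted in \cite{C-F-H}, for indices whose prime factors are all close to $1$ at an unspecified finite set of places. It was left open there whether the functions in $\sigma$ are automorphic forms. Conjecture~1 of \cite{F-G} asserts that $\sigma$ is the sextic theta representation $\Theta^{(6)}$, and makes the same assertion for a descent from $SO_7$ to $SO_4$. Higher rank versions appear in \cite{F-G2,F-G3}.

The purpose of this paper is to determine $\sigma$, and to carry the coefficient formula over to all of it. At each finite place $v$, including those above $2$ and $3$, we show that the local descent is the sum of $\Theta^{(6)}_v$ and one irreducible supercuspidal representation $D_v^-$. Our first main result, Theorem~\ref{thm1}, is that
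\begin{equation}\label{decomp}
\sigma=\bigoplus_{|\Sigma|\text{ even}}\sigma_\Sigma,\qquad
\sigma_\Sigma\cong\bigotimes_{v\in\Sigma}D_v^-\otimes\bigotimes_{v\notin\Sigma}\Theta^{(6)}_v ,
\end{equation}
where $\Sigma$ runs over finite sets of finite places. Here $\sigma_\emptyset=\Theta^{(6)}$, and every other $\sigma_\Sigma$ is an irreducible cuspidal automorphic representation. This parallels the decomposition of the Weil representation of the double cover \cite{G-PS}.

Our second main result, Theorem~\ref{thm2}, applies to every $f\in\sigma_\Sigma$. The normalized Fourier coefficient of $f$ of index $(m/2)^2$ is
$$
\sum_{m=a_1a_2n^3}N(n)^{1/2}\,G(a_1)\,G(a_2)\,\Phi(a_1/a_2).
$$
Here $G$ is the cubic Gauss sum, $\Phi$ is a function on a finite group attached to an explicit set $S$ of bad places, and $m$ is any nonzero $S$-integer. We determine exactly which $\Phi$ occur for each $\Sigma$. The case $\Sigma=\emptyset$ is an adelic form of the conjecture of \cite{C-F-H}. The other cases give the coefficients of cusp forms. Finally, Theorem~\ref{thm3} shows that the orthogonal descent is not a theta representation either.

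The root exchanges and the two-term unramified integral used below are those of \cite{F-G}. We add two main steps. The first is the local decomposition. It rests on a local form of the comparison of functional equations that suggested the conjecture of \cite{C-F-H}: an endomorphism of the local descent must commute with the tensor square of the cubic scattering matrix. The two summands then come from the symmetric and exterior squares. The second step is global. We use Eisenstein series on the six-fold cover of $Sp_4$ to show that no cuspidal representation is isomorphic to $\Theta^{(6)}$. The same argument identifies the archimedean components, so no archimedean descent integral has to be computed.

We do not evaluate coefficients at non-square indices. We also do not decompose the orthogonal descent, or treat the descents of higher rank.

\section{Notations and Preliminaries}

\subsection{Basic Notations}
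From now on $F$ contains the cube roots of unity, which we embed in $\C$. Let $\A$ be its ring of adeles, $\psi$ a nontrivial character of $F\backslash\A$, and $(\ ,\ )_v$ the cubic Hilbert symbol. Since $-1$ is a cube, $(t,t)_v=1$. At a finite place we write $O_v$ for the integers, $\varpi$ for a uniformizer and $q$ for the order of the residue field. We drop $v$ in local arguments. At the infinite places, which are all complex, we use smooth vectors. Equalities between spaces of automorphic forms refer to their $K_\infty$-finite vectors.

We realize $Sp_4$ by the form $\sm0{I}{-I}0$, and put $n(X)=\sm IX0I$ and $m(g)=\diag(g,{}^tg^{-1})$. The simple roots $\alpha,\beta$ are given by
$$x_\alpha(u)=m\sm1u01,\qquad x_\beta(u)=n(\diag(0,u)).$$
Let $U_\gamma$ be the root group of $\gamma$, and let $Z=U_{2\alpha+\beta}$. The two maximal parabolic subgroups $P$ and $Q$ have unipotent radicals $N=\{n(X)\}$ and $V=U_\alpha U_{\alpha+\beta}Z$. Let $G_1,G_2,G_\alpha$ be the standard copies of $SL_2$ containing $Z,U_\beta,U_\alpha$. We use the same letters for their covers.

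Unipotent elements lift canonically to every cover. In each copy of $SL_2$ put
$$w(t)=x(t)x_-(-1/t)x(t),\qquad w=w(-1),\qquad h(t)=w(t)w.$$
This defines $w_1,w_\beta,w_\alpha$ and $h_1,h_2,h_\alpha$. Steinberg's relations give
\begin{equation}\label{iw}
wx(u)=x(-1/u)\,h(1/u)\,x_-(1/u),\qquad wh(t)w^{-1}=h(t^{-1}).
\end{equation}
In the triple cover, $G_1$ and $G_2$ commute, and
$$h_j(t)h_j(t')=(t,t')h_j(tt'),\qquad h_\alpha(t)=h_1(t)h_2(t)^{-1}.$$
The element $z(t)=h_1(t)h_2(t)$ commutes with $G_\alpha$. Both $h_\alpha$ and $z$ multiply with the cocycle $(t,t')^{-1}$. The involution $\iota=w_\alpha h_2(-1)$ lies over $m\sm0110$ and interchanges $G_1$ and $G_2$.

The Weil representation $\omega$ of the double cover of $V\rtimes G_2$ acts on Schwartz functions by
\begin{gather*}
\omega(n(X))\phi(x)=\psi(X_{11}+2X_{12}x+X_{22}x^2)\phi(x),\qquad \omega(x_\alpha(u))\phi(x)=\phi(x+u),\\
\omega(h_2(t))\phi(x)=|t|^{1/2}\mu(t)\phi(tx),
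\end{gather*}
where $\mu$ is the Weil factor. We write $\widetilde\theta_\phi$ for the associated theta series. The six-fold cover is the fibre product of the double and triple covers.

Subscripts such as $\pi_U$ and $\pi_{U,\psi}$ denote Jacquet modules and twisted Jacquet modules. We use root exchange in the form given in \cite[\S2.2]{G-R-S1} and \cite[\S7.1]{G-R-S}. Suppose that two root groups $Y_1,Y_2$ normalize a unipotent group $C$ and a character $\psi_C$, and that $\psi_C([y_1,y_2])$ is a perfect pairing. Then integration along a root group identifies the twisted Jacquet modules for $CY_1$ and $CY_2$. Globally, each of the two Fourier coefficients is an adelic integral of the other.

\subsection{Representations of the Covering Torus}\label{torus}
Put $d_v=|F_v^\times/F_v^{\times3}|^{1/2}$. This is $3|3|_v^{-1/2}$ for finite $v$ and $1$ for infinite $v$. There is a unique irreducible unitary projective representation $\rho_v$ of $F_v^\times/F_v^{\times3}$ with $\rho(t)\rho(t')=(t,t')\rho(tt')$. It has dimension $d_v$, and $\tr\rho(t)=0$ unless $t$ is a cube. Let $\rho'$ be its complex conjugate. The operator
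$$R=d_v^{-1}\sum_{t\in F_v^\times/F_v^{\times3}}\rho(t)$$
is Hermitian, and one checks directly that
$$R^2=1,\qquad R\rho(t)R=\rho(t^{-1}),\qquad \tr(R\rho(t))=1.$$
Its eigenspaces for $\pm1$ therefore have dimensions $(d_v\pm1)/2$. We write $R$ also for the corresponding operator on $\rho'$.

The group $F^\times\A^{\times3}$ is its own orthogonal complement for the global symbol \cite[\S II.1]{K-P}. Hence $\otimes_v\rho'_v$ has a unique $F^\times$-invariant functional $\Lambda$ up to scalars, and it is the representation induced from this subgroup.

Let $S$ be a finite set of places which contains the infinite places, those dividing $6$, and those where $\psi$ is ramified. Assume that the ring $O_S$ of $S$-integers is principal. Let $\mathcal F_S$ be the space of functions $\Phi$ on $F_S^\times/F_S^{\times3}$ such that
$$\Phi(ut)=(u,t)_S\,\Phi(t)\qquad(u\in O_S^\times),$$
where $(\ ,\ )_S=\prod_{v\in S}(\ ,\ )_v$. Let $e'^S$ be the product of the $O_v^\times$-fixed vectors of $\rho_v'$ for $v\notin S$. Since $\A^\times=F^\times F_S^\times\prod_{v\notin S}O_v^\times$, the map
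\begin{equation}\label{Phi}
y\longmapsto\Phi_y,\qquad \Phi_y(t)=\Lambda(\rho'_S(t)y\otimes e'^S),
\end{equation}
is an isomorphism from $\rho'_S=\otimes_{v\in S}\rho'_v$ onto $\mathcal F_S$. It carries the involutions $R_v$ to
\begin{equation}\label{Rv}
(R_v\Phi)(t)=d_v^{-1}\sum_{u\in F_v^\times/F_v^{\times3}}(u,t)_v\,\Phi(ut).
\end{equation}
The image of $O_S^\times$ in $F_S^\times/F_S^{\times3}$ is its own orthogonal complement. Summing over its cosets, we find
\begin{equation}\label{RS}
\Big(\prod_{v\in S}R_v\Big)\Phi(t)=\Phi(t^{-1}).
\end{equation}

\section{Theta Representations}

\subsection{Definitions and Jacquet Modules}
Let $I(s)$ be the space of smooth genuine $\rho$-valued functions on the triple cover of $SL_2(F_v)$ such that
$$f(x(u)h(t)g)=|t|^{1+s}\rho(t)f(g).$$
Define $M(s):I(s)\to I(-s)$ by $M(s)f(g)=R\int f(wx(u)g)\,du$. For finite $v$ we use three results of Kazhdan and Patterson \cite{K-P}, restricted from $GL_2$ to $SL_2$.
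\begin{enumerate}
\item[(a)] The operator $M(s)$ is holomorphic for $\operatorname{Re}s\ne0$. The composite $M(-s)M(s)$ is a scalar $p(s)$ with a simple zero at $s=1/3$. For $s$ in general position $I(s)$ is irreducible (\S I.2).
\item[(b)] The image $\theta$ of $M(1/3)$ is the unique irreducible subrepresentation of $I(-1/3)$. Evaluation at $1$ identifies its Jacquet module with $\rho$ (Theorem I.2.9).
\item[(c)] The Whittaker modules of $\theta$ have dimension at most one (Corollary I.3.6, and \S II.2 when $v\mid3$).
\end{enumerate}
Replacing $\rho$ by $\rho'$ gives a representation $\theta'$ of $G_\alpha$ with the same properties.

Replacing $\rho$ by $\mu\rho$ gives a principal series $I^{(6)}(s)$ of the six-fold cover. Let $\Theta_v^{(6)}$ be the image of the intertwining operator $I^{(6)}(1/6)\to I^{(6)}(-1/6)$. It is the unique irreducible subrepresentation of $I^{(6)}(-1/6)$ by \cite{B-J}, and is all of $I^{(6)}(-1/6)$ when $v$ is complex. The global representation $\Theta^{(6)}$ consists of the residues of the Eisenstein series at $s=1/6$. The constant term identifies it with $\otimes_v\Theta_v^{(6)}$.

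On the triple cover of $Sp_4$ let $I(s_1,s_2)$ be the principal series in which $h_1(t_1)h_2(t_2)$ acts on the left by $|t_1|^{2+s_1}|t_2|^{1+s_2}\rho(t_1)\otimes\rho(t_2)$. The theta representation $\Theta$ consists of the residues of the Eisenstein series at $(2/3,1/3)$. The constant term identifies it with $\otimes_v\Theta_v$, where $\Theta_v\subset I(-2/3,-1/3)$ is the irreducible image of the long intertwining operator \cite[\S3.1]{F-G}.

In the rest of this section $v$ is finite, and we write $\Theta$ for $\Theta_v$. The commuting actions of $h_\alpha$ and $z$ give a second factorization
\begin{equation}\label{second}
\rho\otimes\rho\cong\rho'\otimes\rho',
\end{equation}
in which $h_\alpha$ acts on the first factor and $z$ on the second.

\begin{lemma}\label{jacquet}
Restriction of functions to the two Levi subgroups gives isomorphisms $\Theta_V\cong\rho\otimes\theta$ and $\Theta_N\cong\theta'\otimes\rho'$. In the first, $h_1(t)$ acts by $|t|^{4/3}\rho(t)$. In the second, $z(t)$ acts by $|t|^2\rho'(t)$.
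\end{lemma}

\begin{proof}
The long intertwining operator can be factored so as to end with either simple reflection. So the restrictions take values in the two irreducible representations named, and $\Theta$ embeds in the representations induced from them. By (b) and the geometric lemma, the exponents of these two induced representations along the Borel subgroup are $\frac13$ times
\begin{gather*}
(-2,-1),\ (-1,-2),\ (-1,2),\ (2,-1),\quad\text{and}\\
(-2,-1),\ (-2,1),\ (1,-2),\ (1,2).
\end{gather*}
The lists have only one member in common, so the Borel Jacquet module of $\Theta$ is $\rho\otimes\rho$. The kernel of each restriction map is therefore cuspidal. It is zero, because a principal series has no cuspidal subquotient.
\end{proof}

\subsection{Fourier Coefficients}
For $b\ne0$, the stable Jacquet integral $Jf=\int f(wx(u))\psi(bu)\,du$ identifies a Whittaker module of $I(s)$ with $\rho$. Define the scattering matrix $C_s\in\End(\rho)$ by $JM(s)=C_sJ$.

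\begin{lemma}\label{overlap}
The operator $C_{1/3}$ is a nonzero multiple of the orthogonal projection onto a line $\C\ell$, where $\|\ell\|=1$. Put $\nu(t)=|\langle\rho(t)\ell,\ell\rangle|$. Then $0<\nu(t)<1$ when $t$ is not a cube. The function $\nu$ does not depend on $b$, and is the same for $\theta'$ as for $\theta$.
\end{lemma}

\begin{proof}
If $f$ is supported on the open cell, then \eqref{iw} gives
$$M(s)f(wx(u))=R\int|t|^{s-1}\rho(t)f(wx(u-t))\,dt.$$
Hence $C_s=R\int|t|^{s-1}\rho(t)\psi(bt)\,dt$, as a principal value. This operator is Hermitian for real $s$. By (c), $C_{1/3}$ has rank at most one. As in \cite{G-S-S}, its traces are gamma factors:
$$\tr(\rho(u)C_{1/3})=\int|t|^{-2/3}(t,u)\,\psi(bt)\,dt.$$
Rescaling $t$ multiplies the absolute values of all these integrals by the same number. So we may suppose that $\psi(b\,\cdot)$ has conductor $O_v$. If $(\cdot,u)$ is unramified and $\zeta=(\varpi,u)$, the integral is
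$$\frac{1-\zeta^{2}q^{-2/3}}{1-\zeta q^{-1/3}}=1+\zeta q^{-1/3}.$$
If $(\cdot,u)$ has conductor exponent $c\ge1$, the integral has absolute value $q^{-c/6}$. These numbers are nonzero, and the largest in absolute value occurs only for the trivial character. Replacing $(t,u)$ by its inverse does not change their absolute values.
\end{proof}

The next result is proved in \cite{F-G} for $v\nmid3$. We need it at all finite places.

\begin{lemma}\label{nongeneric}
The representation $\Theta$ is not generic.
\end{lemma}

\begin{proof}
Fix a generic character. The Jacquet integral embeds the Whittaker module of $\Theta$ in $\rho\otimes\rho$. By averaging over a large compact unipotent subgroup, we may represent each class by a function in $\Theta$ supported on the open cell. For such a function we may integrate first along either simple root. So the image lies in $\rho\otimes\ell$. In terms of \eqref{second} it also lies in $\ell'\otimes\rho'$, where $\ell'$ is the vector of Lemma~\ref{overlap} for $\theta'$.

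Suppose that $x\otimes\ell=\ell'\otimes y$ is a unit vector in the intersection. Under \eqref{second}, the operator $1\otimes\rho(t)$ corresponds to $\rho'(t)\otimes\rho'(t^{-1})$. Computing its matrix coefficient in both ways gives
$$\nu(t)=\nu(t)\,|\langle\rho'(t^{-1})y,y\rangle|.$$
Since $\nu(t)\ne0$, the vector $y$ is an eigenvector of every $\rho'(t)$. This is impossible because $d_v>1$.
\end{proof}

From now on we take $b=1$ in the Jacquet integrals. Put
$$B(\xi)=\int\xi(w_\alpha x_\alpha(u))\psi(u)\,du\ \in\ \ell'\otimes\rho'\cong\rho'.$$
Let $\psi_V$ be the character of $V$ which is $\psi^{-1}$ on $U_\alpha$ and trivial on $U_{\alpha+\beta}Z$. By Lemma~\ref{nongeneric}, $U_\beta$ acts trivially on $\Theta_{V,\psi_V}$. Lemma~\ref{jacquet} then shows that
\begin{equation}\label{B}
B:\Theta_{V,\psi_V}\xrightarrow{\ \sim\ }\rho',\qquad B(z(t)\xi)=|t|^2\rho'(t)B(\xi).
\end{equation}

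For a symmetric matrix $T$, let $X_T$ be the twisted Jacquet module of $\Theta$ for the character $n(X)\mapsto\psi(\tr TX)$. Put $T_c=\sm0{1/2}{1/2}{-c}$. Exchange $\beta$ with $\alpha$ and conjugate by $w_\beta$. This shows that
\begin{equation}\label{Ac}
A_c(\xi)=\int B(w_\beta x_\beta(u)\xi)\,\psi(cu)\,du
\end{equation}
is an isomorphism $X_{T_c}\to\rho'$. The commutator relations and the identity $w_\beta h_\alpha(t)w_\beta^{-1}=z(t)$ give
\begin{equation}\label{Aeq}
A_1(\xi)=A_0(x_\alpha(-1)\xi),\qquad A_0(h_\alpha(t)\xi)=\rho'(t)A_0(\xi).
\end{equation}
The involution $\iota$ acts on $X_{T_0}$ and inverts $h_\alpha$. By Schur's lemma,
\begin{equation}\label{eta}
A_0(\iota\xi)=\eta_v\,R\,A_0(\xi),\qquad\eta_v=\pm1.
\end{equation}
The sign $\eta_v$ is the trace of $\iota$ on $X_{T_0}$. It does not depend on $\psi$. Indeed $z(t)$ and $h_1(t^3)$ identify $X_{T_0}$ with $X_{t^2T_0}$ and $X_{t^3T_0}$, and both identifications commute with $\iota$, since $h_\alpha(t^3)$ acts trivially. We show in Section~\ref{main} that $\eta_v=1$.

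\section{The Descent Integrals}

The space $\sigma$ of \cite[\S4.1]{F-G} is spanned by the functions
\begin{equation}\label{descent}
f(g)=\int_{V(F)\backslash V(\A)}\xi(ug)\,\widetilde\theta_\phi(ug)\,du,\qquad \xi\in\Theta,
\end{equation}
on the six-fold cover of $G_2(\A)$. At each finite place, the map $\xi\otimes\phi\mapsto f$ factors through the local descent
$$D_v=(\Theta_v\otimes\omega_v)_V.$$
In this section we decompose $D=D_v$. By the Stone--von Neumann theorem, $\Theta_{Z,\psi^{-1}}\cong D\otimes\overline\omega$ as a representation of $V\rtimes G_2$.

\subsection{The Constant Term and the Whittaker Coefficient}
Put $\xi*\phi=\int\phi(x)x_\alpha(x)\xi\,dx$. For each $b\in F_v$, the map $\xi\otimes\phi\mapsto\xi*\phi$ induces an isomorphism
$$D_{U_\beta,\psi(b\,\cdot)}\cong X_{\diag(-1,b)}.$$
A change of variables gives
\begin{equation}\label{scale}
(h_2(t)\xi)*(\omega(h_2(t))\phi)=|t|^{-1/2}\mu(t)\,h_2(t)(\xi*\phi).
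\end{equation}

First take $b=0$. Conjugating by $\iota$ and using Lemmas~\ref{nongeneric} and \ref{jacquet}, we identify $X_{\diag(-1,0)}$ with $(\Theta_V)_{U_\beta,\psi^{-1}}=\rho\otimes\ell$. So the Jacquet module of $D$ is irreducible, and $h_2(t)$ acts on it by $|t|^{5/6}\mu(t)\rho(t)$. It follows that $D$ has exactly one non-cuspidal constituent, and that this constituent embeds in $I^{(6)}(-1/6)$. Supercuspidal representations split off as direct summands, so
\begin{equation}\label{semisimple}
D=\Theta_v^{(6)}\oplus(\text{a direct sum of irreducible supercuspidal representations}).
\end{equation}

Next take $b=1/4$. Write $D_\psi$ for this Whittaker module. The element $g_0=\iota\,x_\alpha(1/2)$ carries the form $T_1$ to $\diag(-1,1/4)$. Hence
\begin{equation}\label{W}
\W(\xi\otimes\phi)=A_1(g_0(\xi*\phi))
\end{equation}
is an isomorphism $D_\psi\to\rho'$.

Let $\varepsilon$ be the involution $\mu(-1)^{-1}h_2(-1)$ of $D$. It commutes with $G_2$. Let $D^\pm$ be its eigenspaces. It acts trivially on the Jacquet module, so $\Theta_v^{(6)}\subset D^+$. Conjugation by $x_\alpha(-1)g_0$ takes $h_2(-1)$ to $z(-1)\iota$, since both are involutions over the same matrix. Also $z(-1)$ acts trivially on $\Theta$. So \eqref{Aeq}, \eqref{eta} and \eqref{scale} give
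\begin{equation}\label{parity}
\W\circ\varepsilon=\eta_vR\circ\W.
\end{equation}
In particular $D^-\ne0$.

\subsection{The Local Decomposition}
The first lemma follows the usual argument for the genericity of a descent \cite{G-R-S1}.

\begin{lemma}\label{generic}
Every nonzero subrepresentation $\pi$ of $D$ has $\pi_\psi\ne0$.
\end{lemma}

\begin{proof}
Regard $\Theta$ as a subspace of the representation induced from $P$, with values in $\theta'\otimes\rho'$. The group $V\rtimes G_2$ has two orbits on $P\backslash Sp_4$. The group $Z$ acts trivially on the restrictions of functions to the closed orbit. Thus every class in $\Theta_{Z,\psi^{-1}}$ has a representative $\xi$ supported on the open orbit. The class is nonzero exactly when
$$\int_Z\xi(w_1uj)\,\psi(u)\,du\ne0$$
for some $j\in V\rtimes G_2$.

Now $w_1$ centralizes $U_\beta\subset N$ and conjugates $U_{\alpha+\beta}$ to $U_{-\alpha}$. The representation $\theta'$ has no nonzero vector fixed by $U_{-\alpha}$, so its Whittaker functionals for the nontrivial characters of $U_{-\alpha}$ separate vectors. Composing these with the integral, we see that $\pi\otimes\overline\omega$ has a nonzero twisted Jacquet module for some $T=\sm{-1}rr0$ with $r\ne0$. This matrix is equivalent to $\diag(-1,r^2)$ under $U_\alpha$. So $\pi$ is generic for $\psi(r^2\,\cdot)$, and therefore for $\psi(\cdot/4)$.
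\end{proof}

\begin{lemma}\label{commutant}
Every endomorphism $\kappa$ of $D$ acts on $D_\psi\cong\rho'$ by a linear combination of $1$ and $R$.
\end{lemma}

\begin{proof}
Let $\kappa_0$ be the operator induced on $\rho'$, and let $E=\kappa_0\otimes1$ act on $\rho'\otimes\rho'$. The two actions
$$t\mapsto\rho'(t)\otimes\rho'(t),\qquad t\mapsto\rho'(t^{-1})\otimes\rho'(t)$$
commute, have cocycle $(t,t')$, and are interchanged by $R\otimes1$. Identify $\rho'\otimes\rho'$ with $\rho\otimes\rho$ so that they become $\rho(t)\otimes1$ and $1\otimes\rho(t)$. Then $R\otimes1$ becomes the flip of the two factors, up to sign. The operator $1\otimes\rho'(t^{-1})$ becomes $\rho(t)\otimes\rho(t)$, so $E$ commutes with $\rho(t)\otimes\rho(t)$.

\emph{Step 1: $E$ commutes with $C_s\otimes C_s$.} Let $s$ be in general position. Regard $I(s)$ as a representation of $G_1$, and consider the representation
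$$\Pi(s)=(\Theta\otimes I(s)^\vee)_{G_1}=\big(\Theta_Z\otimes\rho'|\cdot|^{-1-s}\big)_{h_1(F_v^\times)}$$
of $G_2$. We compute it by decomposing $\Theta_Z$ under the abelian group $V/Z$. The trivial character contributes $\Theta_V$. This does not affect $\Pi(s)$, since $h_1(\varpi^3)$ acts on it by a fixed scalar. The nontrivial characters form one orbit under $h_1(F_v^\times)G_2$, and the stabilizer of $\psi_V$ is $z(F_v^\times)U_\beta$. So the kernel of $\Theta_Z\to\Theta_V$ is compactly induced from \eqref{B}. For $\xi$ in this kernel and $y\in\rho'$, put
$$F_{\xi,y}(g)=\int B(h_1(t)g\xi)\otimes\rho'(t)y\ |t|^{-1-s}\,d^\times t,\qquad g\in G_2.$$
Writing $h_2(u)=z(u)h_1(u)^{-1}$ gives
$$F_{\xi,y}(h_2(u)g)=|u|^{1-s}\,(\rho'(u)\otimes\rho'(u))\,F_{\xi,y}(g).$$
Thus $\xi\otimes y\mapsto F_{\xi,y}$ is an isomorphism $\Pi(s)\cong I(-s)\otimes\rho$.

The Jacquet integral now identifies $\Pi(s)_{U_\beta,\psi^{-1}}$ with $\rho'\otimes\rho'$. This module is spanned by the classes of those $\xi\otimes y$ for which the spectrum of $\xi$ under $U_{\alpha+\beta}$ avoids the trivial character. These give the functions $F_{\xi,y}$ supported on the open cell. For them, \eqref{Ac} shows that
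\begin{equation}\label{mellin}
JF_{\xi,y}=\int A_1(h_1(t)\xi)\otimes\rho'(t)y\ |t|^{-1-s}\,d^\times t.
\end{equation}

The operator $\kappa\otimes1$ acts on $\Theta_{Z,\psi^{-1}}\cong D\otimes\overline\omega$ and commutes with $V\rtimes G_2$. Conjugating by $\iota$, we get an operator on $\Theta_{U_\beta,\psi^{-1}}$ which commutes with $G_1$ and $U_{\alpha+\beta}$. By \eqref{W}, it induces $\kappa_0$ on the quotient $X_{T_1}\cong\rho'$. By \eqref{mellin}, it therefore acts as $E$ on $\Pi(s)_{U_\beta,\psi^{-1}}$, for every $s$ in general position.

The intertwining operator $M(s)$ of $G_1$ induces a $G_2$-isomorphism $\Pi(-s)\to\Pi(s)$. The resulting map of Whittaker modules commutes with $E$, because $E$ comes from a $G_1$-endomorphism. On the other hand, every $G_2$-isomorphism $I(s)\otimes\rho\to I(-s)\otimes\rho$ has the form $M(s)\otimes K_s$ with $K_s$ invertible. Hence $E$ commutes with $C_s\otimes K_s$, where $K_s$ does not depend on $\kappa$. Taking $\kappa=\varepsilon$ and using \eqref{parity}, we see that $C_s\otimes K_s$ commutes with the flip. So $K_s$ is a multiple of $C_s$. This completes Step 1.

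\emph{Step 2: $E$ commutes with $g\otimes g$ for all $g\in GL(\rho)$.} Let $\mathfrak g$ be the Lie algebra of all $L\in\End(\rho)$ such that $L\otimes1+1\otimes L$ commutes with $E$. It contains the scalars and is normalized by every $\rho(t)$. Write $\dot C_s$ for the derivative in $s$. By Step 1 and (a), $\mathfrak g$ contains
$$C_s^{-1}\dot C_s=p(s)^{-1}C_{-s}\dot C_s.$$
Differentiating $C_{-s}C_s=p(s)$ shows that the residue of this function at $s=1/3$ is $1-L_0$, where
$$L_0=-\dot p(1/3)^{-1}\,\dot C_{-1/3}\,C_{1/3}.$$
So $L_0\in\mathfrak g$. The operator $L_0$ kills $\ell^\perp$. Also $C_{1/3}(1-L_0)=0$, because $C_{1/3}C_{-1/3}=0$. Hence $L_0$ is an idempotent of rank one with kernel $\ell^\perp$. Let $\C x$ be its image.

The associative algebra generated by $\mathfrak g$ is stable under conjugation by the $\rho(t)$. It is therefore spanned by the $\rho(t)$ with $t$ in some subgroup of $F_v^\times/F_v^{\times3}$. If this subgroup were proper, then $\rho(u)$ would commute with $L_0$ for some non-cube $u$. This would give $\nu(u)=1$, contrary to Lemma~\ref{overlap}. So $\mathfrak g$ acts irreducibly on $\rho$.

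Now $\mathfrak g$ is graded by the eigenvalues of $\operatorname{ad}L_0$. Write $\mathfrak g\cap\Hom(\C x,\ell^\perp)=\Hom(\C x,Y)$. Each of the three graded pieces of $\mathfrak g$ preserves $\C x+Y$, so $Y=\ell^\perp$. The same argument on the dual space gives $\Hom(\ell^\perp,\C x)\subset\mathfrak g$. These two spaces generate $\mathfrak{sl}(\rho)$, so $\mathfrak g=\End(\rho)$. This completes Step 2.

The symmetric and exterior squares of $\rho$ are inequivalent irreducible representations of $GL(\rho)$. So $E$ is a linear combination of $1$ and the flip.
\end{proof}

\begin{proposition}\label{local}
For every finite place $v$, we have $D_v^+=\Theta_v^{(6)}$, and $D_v^-$ is irreducible and supercuspidal.
\end{proposition}

\begin{proof}
By Lemma~\ref{generic}, $\End(D)$ acts faithfully on $D_\psi$. By Lemma~\ref{commutant} it has dimension at most two. Since $D$ is semisimple by \eqref{semisimple}, and both $D^\pm$ are nonzero, they are irreducible. The rest follows from \eqref{semisimple} and $\Theta_v^{(6)}\subset D^+$.
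\end{proof}

\section{Properties of the Descent Integrals}

We return to the global setting. The local results do not yet exclude a cuspidal representation isomorphic to $\Theta^{(6)}$, and they say nothing about the infinite places. The next proposition deals with both points.

\begin{proposition}\label{rigid}
Let $\pi$ be an irreducible cuspidal representation of the six-fold cover of $SL_2(\A)$, and suppose that $\pi_v\cong\Theta^{(6)}_v$ for almost all $v$. Then $\pi_v\cong\Theta^{(6)}_v$ for every infinite $v$, and $\pi_v\not\cong\Theta_v^{(6)}$ for some finite $v$.
\end{proposition}

\begin{proof}
On the six-fold cover of $Sp_4$, induce $\mu\rho|\cdot|^s\otimes\pi$ from $Q$. Let $M(s,\pi)$ be the global intertwining operator attached to $w_1$. Since $w_1$ centralizes $G_2$, this operator is a product of local operators which depend only on the isomorphism classes of the $\pi_v$. We use three general facts about intertwining operators attached to cuspidal data on covering groups \cite[IV.1.10, IV.1.11]{M-W}. They satisfy $M(-s)M(s)=1$, they are holomorphic on $\operatorname{Re}s=0$, and their poles in $\operatorname{Re}s>0$ are simple.

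Define $M(s,\Theta^{(6)})$ by the same integral. It is the restriction of a composite of three global rank one operators between principal series,
\begin{equation}\label{three}
I^{(6)}(s,-\tfrac16)\to I^{(6)}(-\tfrac16,s)\to I^{(6)}(-\tfrac16,-s)\to I^{(6)}(-s,-\tfrac16).
\end{equation}
Their parameters are $s+\frac16$, $s$ and $s-\frac16$. In particular $M(s,\Theta^{(6)})$ satisfies the same functional equation.

We compare the two functional equations, as is customary for Plancherel measures. The local composites $M_v(-s)M_v(s)$ are scalars. Their products over a sufficiently large finite set of places are the same for $\pi$ and for $\Theta^{(6)}$. At a finite place the scalar is a rational function of $q^{-s}$. At an infinite place $\pi_v$ is infinite-dimensional, so it is induced from a character $t^{a_v}\bar t^{\,b_v}$ with $a_v-b_v\in\mathbb Z$. By the rank one formula for $SL_2(\C)$, the scalar is a constant divided by $s^2(s^2-a_v^2)(s^2-b_v^2)$. Hence
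$$\prod_{v\mid\infty}\frac{(s^2-a_v^2)(s^2-b_v^2)}{(s^2-1/36)^2}$$
is a finite product of periodic meromorphic functions. Its divisor has finite support and is a finite sum of periodic divisors. Applying the corresponding difference operators shows that this divisor is zero. So $a_v=b_v=\pm1/6$, which is the first assertion.

Suppose now that $\pi_v\cong\Theta_v^{(6)}$ for all $v$. Then $M(s,\pi)$ and $M(s,\Theta^{(6)})$ have the same poles. We get a contradiction by showing that the latter has a double pole at $s=1/6$. Outside a finite set $S$, the first two operators in \eqref{three} multiply the spherical vector by
$$\frac{\zeta^S(3s+\frac12)\,\zeta^S(6s)}{\zeta^S(3s+\frac32)\,\zeta^S(6s+1)},$$
which has a double pole at $s=1/6$. At $v\in S$ their composite converges absolutely near $s=1/6$. Up to a right translation, it is an integral over $U_{-\alpha}U_{-2\alpha-\beta}$. This group lies in the unipotent radical opposite to $V$, and a section induced from $Q$ can restrict to any compactly supported smooth function on that radical. So the composite is nonzero on the representation induced from $\Theta_v^{(6)}$. Finally, at $s=1/6$ the third operator in \eqref{three} has parameter $0$. It is therefore holomorphic and invertible there, and the double pole survives.
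\end{proof}

For a finite set $\Sigma$ of finite places, let $D_\Sigma$ be the restricted tensor product of the $D_v^-$ for $v\in\Sigma$ and the $D_v^+$ for the other finite $v$. Let $\sigma_\Sigma$ be the space spanned by the functions \eqref{descent} whose data at the finite places have image in $D_\Sigma$. The unramified vectors lie in $D_v^+$, so $\sigma$ is the sum of the $\sigma_\Sigma$. The sum is direct by Proposition~\ref{local}.

\begin{proposition}\label{global}
We have $\sigma_\emptyset\subset\Theta^{(6)}$. If $\Sigma\ne\emptyset$, then $\sigma_\Sigma$ is either zero or an irreducible cuspidal representation isomorphic to $\Theta_\infty^{(6)}\otimes D_\Sigma$. It is zero if $|\Sigma|$ is odd.
\end{proposition}

\begin{proof}
Let $f\in\sigma_\Sigma$. Its constant term lies in the global space $I^{(6)}(-1/6)$, by \cite[\S4.1.1 and \S5]{F-G}. At a finite place, the constant term map kills the supercuspidal $D_v^-$ and sends $D_v^+$ into $\Theta_v^{(6)}$. At an infinite place $I^{(6)}(-1/6)=\Theta_v^{(6)}$. So there is an $f_0\in\Theta^{(6)}$ with the same constant term as $f$, and $f_0=0$ if $\Sigma\ne\emptyset$.

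The function $f-f_0$ is cuspidal and of uniform moderate growth. It is therefore rapidly decreasing \cite[I.2]{M-W}, and lies in the cuspidal part of $L^2$. The map $f\mapsto f-f_0$ is equivariant. If its image projects nontrivially to an irreducible cuspidal representation $\pi$, then the finite part of $\pi$ is $D_\Sigma$. By Proposition~\ref{rigid}, we then have $\Sigma\ne\emptyset$ and $\pi_\infty\cong\Theta_\infty^{(6)}$. In particular $f=f_0$ when $\Sigma=\emptyset$.

Let $\Sigma\ne\emptyset$. We have shown that $\sigma_\Sigma$ lies in the cuspidal isotypic space of $\Theta_\infty^{(6)}\otimes D_\Sigma$, which has finite multiplicity. By the theorem of Liu and Sun \cite{L-S}, for irreducible Casselman--Wallach representations $\Pi$ of $Sp_4(\C)$ and $\pi$ of $SL_2(\C)$, the continuous $V\rtimes G_2$-maps $\Pi\,\widehat\otimes\,\omega\to\pi$ form a space of dimension at most one. Together with Schur's lemma at the finite places, this shows that the projections of the descent map to the various copies are proportional. So $\sigma_\Sigma$ is zero or irreducible.

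Finally, the rational element $h_2(-1)$ acts on $\Theta_\infty^{(6)}\otimes D_\Sigma$ by $(-1)^{|\Sigma|}\prod_v\mu_v(-1)=(-1)^{|\Sigma|}$. It acts trivially on automorphic functions.
\end{proof}

We also need the global Whittaker coefficient
$$W_f(g)=\int_{F\backslash\A}f(x_\beta(u)g)\,\psi(-u/4)\,du.$$
Consider first the coefficient of $\xi\in\Theta$ along $NU_\alpha$, with the character that is trivial on $N$ and is $\psi^{-1}$ on $U_\alpha$. It is not identically zero. Indeed the constant term along $N$ gives nonzero genuine forms on $G_\alpha$, such forms have a nonzero Whittaker coefficient, and $h_1(F^\times)$ permutes the nontrivial characters transitively. For fixed $\xi_\infty$, this coefficient is a functional on $\otimes_v\rho'_v$ by \eqref{B}. It is invariant under $z(F^\times)$, and $z(t)$ acts on it by $|t|^2$ for $t\in F_\infty^\times$. So it is a multiple of $\Lambda$.

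Now unfold $\widetilde\theta_\phi$ and carry out the global forms of \eqref{W} and \eqref{Ac}, as in \cite[\S4.1.2]{F-G}. For factorizable data we obtain
\begin{equation}\label{factor}
W_f(1)=\W_\infty(\xi_\infty\otimes\phi_\infty)\ \Lambda\Big(\bigotimes_{v\nmid\infty}\W_v(\xi_v\otimes\phi_v)\Big).
\end{equation}
The functional $\W_\infty$ is nonzero, because the root exchange can be reversed.

\section{Some Local Computations}

Let $v\nmid3$ be a finite place where $\psi$ is unramified. For nonzero $a\in O_v$, put $g(a)=1$ if $a$ is a unit, $g(a)=0$ if $\varpi^2\mid a$, and otherwise
$$g(a)=q^{-1/2}\sum_{x\in(O_v/a)^\times}(a,x)\,\psi(x/a).$$
Write $g=g(\varpi)$. Let $e_0\in\rho$ be a nonzero vector fixed by $O_v^\times$, and put $e_k=\rho(\varpi^k)e_0$. Let $\xi_0\in\Theta_v$ be the spherical function with $\xi_0(1)=e_0\otimes e_0$. For a unit $x$ we have
\begin{equation}\label{units}
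h_j(\varpi^kx)=(x,\varpi)^k\,h_j(\varpi^k)h_j(x).
\end{equation}
The same formula with $(x,\varpi)^{-k}$ holds for $h_\alpha$ and for $\rho'$.

For $k<0$ we have $B(h_1(\varpi^k)\xi_0)=0$. For $k\ge0$, moving $h_1(\varpi^k)$ to the left and using \eqref{iw} gives $B(h_1(\varpi^k)\xi_0)=q^{-5k/3}(1\otimes\rho(\varpi^k))j_k$, where
$$j_k=e_0\otimes e_0+\int_{|u|>1}|u|^{-2/3}\,\rho(1/u)e_0\otimes\rho(u)e_0\ \psi(\varpi^ku)\,du.$$
Integrating over the shells $|u|=q^i$ by means of \eqref{units}, we find
\begin{gather*}
j_0=e_0\otimes e_0+q^{-1/6}\,\bar g\,e_1\otimes e_{-1},\qquad j_1=e_0\otimes e_0+q^{1/6}g\,e_2\otimes e_{-2},\\
j_2=0,\qquad j_{k+3}=q\,j_k.
\end{gather*}
So $e'=B(\xi_0)=j_0$ is a nonzero vector of $\rho'$ fixed by $O_v^\times$. Put $b_k=q^{3k/2}B(h_1(\varpi^k)\xi_0)$. Since $e_k$ depends only on $k$ modulo $3$ and $|g|=1$, we get
\begin{equation}\label{bk}
\sum_{k\ge0}b_kX^k=\frac{1+g\,\rho'(\varpi)^{-1}X}{1-q^{1/2}X^3}\,e'.
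\end{equation}

In the integral $A_0(\xi_0)$ the region $|u|>1$ contributes nothing, so $A_0(\xi_0)=e'$. Also $\iota\xi_0=\xi_0$ and $Re'=e'$. Since $\eta_v$ does not depend on $\psi$, this proves that
\begin{equation}\label{tame}
\eta_v=1\qquad\text{for all finite }v\nmid3.
\end{equation}

The next lemma is the computation of \cite[\S6]{F-G}, with values kept in $\rho'$. This is what allows us to drop the congruence conditions.

\begin{lemma}\label{unram}
Suppose also that $v\nmid2$, and let $\phi_0$ be the characteristic function of $O_v$. For nonzero $t\in O_v$,
$$\W\big(h_2(t)(\xi_0\otimes\phi_0)\big)=|t|\,\mu(t)\sum_{t=a_1a_2n^3}|n|^{-1/2}g(a_1)g(a_2)\,\rho'(a_1/a_2)e'.$$
The sum is over triples of ideals of $O_v$, with any generators satisfying $t=a_1a_2n^3$.
\end{lemma}

\begin{proof}
We have $g_0h_2(t)\xi_0=h_1(t)\,\iota\,x_\alpha(t/2)\xi_0=h_1(t)\xi_0$. By \eqref{scale}, the left side is $|t|^{-1/2}\mu(t)A_1(h_1(t)\xi_0)$.

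Take $t=\varpi^k$. In \eqref{Ac}, the shells $|u|\ge q^2$ give zero. By \eqref{iw} and \eqref{units}, the shell $|u|=q$ gives $q^{1/2}g\,B(z(\varpi)h_1(\varpi^{k-1})\xi_0)$. Hence
$$q^{3k/2}A_1(h_1(\varpi^k)\xi_0)=b_k+g\,\rho'(\varpi)b_{k-1}.$$
By \eqref{bk}, the generating function of these vectors is
$$\frac{(1+g\rho'(\varpi)X)(1+g\rho'(\varpi)^{-1}X)}{1-q^{1/2}X^3}\,e'.$$
This proves the lemma when $t$ and the generators are powers of $\varpi$.

In general write $a_i=\varpi^{k_i}x_i$ with $x_i$ a unit, and put $\chi_i=(x_i,\varpi)$. The units multiply the corresponding summand by
$$\chi_1^{-k_1}\chi_2^{-k_2}(\chi_1/\chi_2)^{k_2-k_1}=(\chi_1\chi_2)^{k_1+k_2}.$$
By \eqref{units}, they multiply $A_1(h_1(t)\xi_0)$ by the same factor.
\end{proof}

\section{Descent Integrals and Cusp Forms}\label{main}

We can now state the two main results.

\begin{theorem}\label{thm1}
The descent $\sigma$ is the direct sum \eqref{decomp}. For each finite set $\Sigma$ of finite places with $|\Sigma|$ even, $\sigma_\Sigma$ is a nonzero irreducible automorphic representation. We have $\sigma_\emptyset=\Theta^{(6)}$, and $\sigma_\Sigma$ is cuspidal for $\Sigma\ne\emptyset$. At each finite place, the Whittaker modules of $\Theta_v^{(6)}$ and $D_v^-$ for $\psi$ have dimensions $(d_v+1)/2$ and $(d_v-1)/2$.
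\end{theorem}

Let $S$ be as in Section~\ref{torus}. For nonzero $a\in O_S$ put $N(a)=|O_S/a|$, and define
$$G(a)=\prod_{v\notin S}g_v(a)=N(a)^{-1/2}\sum_{x\in(O_S/a)^\times}\Big(\frac xa\Big)_3\psi_S(x/a),\qquad\Big(\frac xa\Big)_3=\prod_{v\mid a}(a,x)_v.$$
This is the normalized cubic Gauss sum. It vanishes unless $a$ is square-free. For nonzero $m\in O_S$, let $m^S$ be the idele which is $m$ outside $S$ and $1$ at $S$. Put
$$c_f(m)=N(m)\,\mu(m^S)^{-1}\,W_f(h_2(m^S)).$$
Since $f$ is left invariant under $h_2(m)$, this is a normalization of the Fourier coefficient of $f$ of index $(m/2)^2$.

For a set $\Sigma$ of finite places in $S$, let $\mathcal F_S^\Sigma$ be the space of $\Phi\in\mathcal F_S$ on which the operator \eqref{Rv} acts by $-1$ for $v\in\Sigma$ and by $+1$ for the other $v\in S$. It is nonzero, of dimension
$$\prod_{v\in\Sigma}\frac{d_v-1}2\prod_{v\in S\setminus\Sigma}\frac{d_v+1}2.$$

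\begin{theorem}\label{thm2}
Suppose that $\Sigma\subset S$ and that $|\Sigma|$ is even. Let $f\in\sigma_\Sigma$ be fixed by $SL_2(O_v)$ for all $v\notin S$. Then there is a $\Phi\in\mathcal F_S^\Sigma$ such that for every nonzero $m\in O_S$,
\begin{equation}\label{formula}
c_f(m)=\sum_{m=a_1a_2n^3}N(n)^{1/2}\,G(a_1)\,G(a_2)\,\Phi(a_1/a_2).
\end{equation}
The sum is over triples of ideals of $O_S$, with any generators satisfying $m=a_1a_2n^3$. Every $\Phi\in\mathcal F_S^\Sigma$ arises from some such $f$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
At first let $\Sigma\subset S$ have any cardinality. For $v\notin S$, the class of $\xi_0\otimes\phi_0$ is nonzero by Lemma~\ref{unram}, so it spans the spherical line of $D_v^+$. Thus a function $f\in\sigma_\Sigma$ which is spherical outside $S$ comes from data equal to $\xi_0\otimes\phi_0$ outside $S$. Let $y\in\rho'_S$ be the image of the data at $S$ under $\W_\infty\otimes\bigotimes_v\W_v$, and let $\Phi=\Phi_y$ as in \eqref{Phi}. By \eqref{parity},
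\begin{equation}\label{signs}
R_v\Phi=-\eta_v\Phi\quad(v\in\Sigma),\qquad R_v\Phi=\eta_v\Phi\quad(v\in S\setminus\Sigma\text{ finite}).
\end{equation}
Every solution of \eqref{signs} in $\mathcal F_S$ occurs, since each $\W_v$ is onto and $\W_\infty\ne0$.

For $r\in F^\times$, the invariance of $\Lambda$ gives $\Lambda(y\otimes\rho'(r^S)e'^S)=\Phi(r^{-1})$. Insert Lemma~\ref{unram} in \eqref{factor}, using the same global generators $a_1,a_2,n$ at all $v\notin S$. After interchanging $a_1$ and $a_2$ we obtain \eqref{formula}. In particular, for a prime element $p$ of $O_S$,
$$c_f(p)=G(p)\big(\Phi(p)+\Phi(p^{-1})\big).$$

Put $\eta=\prod_v\eta_v$. By \eqref{RS}, \eqref{tame} and \eqref{signs}, we have $\Phi(t^{-1})=(-1)^{|\Sigma|}\eta\,\Phi(t)$. By Dirichlet's theorem, every class in $F_S^\times/F_S^{\times3}$ contains a prime element. Hence
\begin{equation}\label{nonzero}
\sigma_\Sigma\ne0\qquad\text{whenever }(-1)^{|\Sigma|}=\eta.
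\end{equation}
But $\sigma_\Sigma=0$ for $|\Sigma|$ odd, by Proposition~\ref{global}. So $\eta=1$, and by \eqref{tame} we have $\prod_{v\mid3}\eta_v=1$.

This holds for every number field containing the cube roots of unity. By Krasner's lemma, each $F_v$ with $v\mid 3$ is the completion of such a number field at its only place above $3$. Since $\eta_v$ is defined locally and does not depend on $\psi$, it follows that $\eta_v=1$ for all $v$.

Now \eqref{signs} says that $\Phi\in\mathcal F_S^\Sigma$, which completes the proof of Theorem~\ref{thm2}. The decomposition in Theorem~\ref{thm1} follows from \eqref{nonzero} and Propositions~\ref{local} and \ref{global}. The dimensions follow from \eqref{parity}.
\end{proof}

{\bf Remarks.} {\bf 1.} Suppose that $m_1,m_2$ are square-free, coprime, and products of primes which are cubes in $F_S$. Then \eqref{formula} and the twisted multiplicativity of Gauss sums give
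$$c_f(m_1m_2^2n^3)=c_f(1)\,N(n)^{1/2}\,G(m_1)\,G(m_2)^2\Big(\frac{m_2}{m_1}\Big)_3^2\sum_{m_1=a_1a_2}\Big(\frac{a_2}{a_1}\Big)_3.$$
This is the formula of \cite[Theorem 1]{F-G}. It now holds for every vector in every $\sigma_\Sigma$. Each $\sigma_\Sigma$ contains a vector with $c_f(1)=1$, as one sees by translating a vector with $c_f(p)\ne0$ and enlarging $S$. So the formula is shared by infinitely many cuspidal representations, and does not single out the theta function.

{\bf 2.} Let $F=\mathbb Q(\sqrt{-3})$ with its standard additive character, and let $S=\{\infty,2,\sqrt{-3}\}$. The two finite places have $d_v=3$ and $d_v=9$. The functions in $\mathcal F_S$ with $\Phi(t^{-1})=\Phi(t)$ form a space of dimension $14$. A subspace of dimension $10$ comes from the theta representation. A complement of dimension $4$ comes from the cuspidal representation with $\Sigma=\{2,\sqrt{-3}\}$. In both cases $c_f(p)=2G(p)\Phi(p)$ for every prime $p\nmid6$.

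\section{The Descent from $SO_7$}

In this section $F$ contains the eighth roots of unity, and we use the notation of \cite[\S4.2]{F-G}. The covers of $SO_7$ and $SO_4$ are restrictions of the eight-fold cover of $SL_7$.

\begin{theorem}\label{thm3}
The descent $\sigma_{SO_4}^{(4)}$ is not equal to the theta representation $\Theta_{SO_4}^{(4)}$.
\end{theorem}

\begin{proof}
Fix an odd place $v$ where all data are unramified. For a functional $\lambda$ on $\Theta_{SO_7}^{(4)}$, let $r(\lambda)$ be the dimension of the span of the local functionals $\xi_v\mapsto\lambda(\xi_v\otimes\xi^v)$ as $\xi^v$ varies. We bound $r$ from below and from above.

For cocharacters $y,y'\in\mathbb Z^3$, the lifts of $y(t)$ and $y'(t')$ have commutator $(t,t')_4^{\langle y,y'\rangle}$. In particular, the irreducible genuine representations of the diagonal torus of $SO_{2k}$ or $SO_{2k+1}$ at $v$ have dimension $4^k$.

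Let $\lambda$ be the Fourier coefficient attached to the orbit $(3^21)$ in \cite[Proposition 3]{F-G}. It is shown there to be nonzero. It is invariant under $y(F^\times)$, where $y=(1,-1,1)$. So the span defining $r(\lambda)$ is stable under the lifts at $v$ of $y(t)$ for $t\in F^\times$. Since $\langle y,y\rangle=3$, two of these operators commute up to a primitive fourth root of unity. Hence $r(\lambda)\ge4$.

By \cite[\S4.2.2]{F-G}, a Whittaker coefficient $\lambda'$ of the descent is obtained from $\lambda$ by a root exchange and a rational conjugation. Both operations can be reversed place by place, so $r(\lambda')\ge4$.

For the upper bound we use the following result of Gao \cite{Ga}. The Whittaker dimension of an unramified theta representation is at most the number of Weyl group orbits in $Y/Y_{Q,n}$ which are images of free orbits in $Y/Y^{sc}_{Q,n}$. Here $Y$ is the cocharacter lattice, and the action is shifted by half the sum of the positive coroots. In our two cases this shift is integral, so it may be ignored, and $Y_{Q,n}=4Y$.

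For $SO_3$ we have $Y=\mathbb Z$ and $Y_{Q,n}^{sc}=4\mathbb Z$, and the bound is $1$. For $SO_4$ we have $Y=\mathbb Z^2$, and $Y_{Q,n}^{sc}$ is spanned by $(4,4)$ and $(4,-4)$. A point in a free orbit satisfies $y_1\not\equiv\pm y_2\pmod4$. Modulo $4Y$, such points lie in the orbits of $(1,0)$, $(1,2)$ and $(2,0)$. So the bound is $3$.

Let $\mathcal D$ be the local descent at $v$. The root exchanges of \cite[\S4.2.1]{F-G} identify its Borel Jacquet module with the twisted Jacquet module of $\Theta_{SO_7,v}^{(4)}$ for the character $\psi_{U,2}$, which is supported on the short simple root. The terms discarded there vanish locally, by the proof of \cite[Proposition 3]{F-G}. This module is the tensor product of a $16$-dimensional representation of a torus of rank two with a Whittaker module of the theta representation of $SO_3$. So it has dimension at most $16$. The Borel Jacquet module of $\Theta_{SO_4,v}^{(4)}$ has dimension $16$. Therefore
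$$\dim\Hom\big(\mathcal D,\Theta_{SO_4,v}^{(4)}\big)\le1.$$

If the global descent were $\Theta_{SO_4}^{(4)}$, every local functional obtained from $\lambda'$ would be the composite of this one map with a Whittaker functional on $\Theta_{SO_4,v}^{(4)}$. This would give $r(\lambda')\le3$, a contradiction.
\end{proof}

\begin{thebibliography}{G-R-S1}

\bibitem[B-J]{B-J} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. Ser. III 48 (2013).

\bibitem[Br-Ho]{Br-Ho} R. Br\"oker and J. Hoffstein, \emph{Fourier coefficients of sextic theta series}, Math. Comp. 85 (2016); arXiv:1312.0568.

\bibitem[C-F-H]{C-F-H} G. Chinta, S. Friedberg and J. Hoffstein, \emph{Double Dirichlet series and theta functions}, in: Contributions in Analytic and Algebraic Number Theory, Springer Proc. Math. 9, 2012.

\bibitem[Fl]{Fl} Y. Flicker, \emph{Automorphic forms on covering groups of $GL(2)$}, Invent. Math. 57 (1980).

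\bibitem[F-G]{F-G} S. Friedberg and D. Ginzburg, \emph{Descent and theta functions for metaplectic groups}, J. Eur. Math. Soc. 20 (2018); arXiv:1403.3930.

\bibitem[F-G2]{F-G2} S. Friedberg and D. Ginzburg, \emph{Theta functions on covers of symplectic groups}, arXiv:1601.04970.

\bibitem[F-G3]{F-G3} S. Friedberg and D. Ginzburg, \emph{On the Whittaker range of the generalized metaplectic theta lift}, arXiv:2109.05099.

\bibitem[Ga]{Ga} F. Gao, \emph{Distinguished theta representations for certain covering groups}, Pacific J. Math. 290 (2017); arXiv:1602.01880.

\bibitem[G-S-S]{G-S-S} F. Gao, F. Shahidi and D. Szpruch, \emph{Local coefficients and gamma factors for principal series of covering groups}, Mem. Amer. Math. Soc. 283 (2023).

\bibitem[G-PS]{G-PS} S. Gelbart and I. Piatetski-Shapiro, \emph{Distinguished representations and modular forms of half-integral weight}, Invent. Math. 59 (1980).

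\bibitem[G-R-S]{G-R-S} D. Ginzburg, S. Rallis and D. Soudry, \emph{The Descent Map from Automorphic Representations of $GL(n)$ to Classical Groups}, World Scientific, 2011.

\bibitem[G-R-S1]{G-R-S1} D. Ginzburg, S. Rallis and D. Soudry, \emph{On a correspondence between cuspidal representations of $GL_{2n}$ and $\widetilde{Sp}_{2n}$}, J. Amer. Math. Soc. 12 (1999).

\bibitem[K-P]{K-P} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[L-S]{L-S} Y. Liu and B. Sun, \emph{Uniqueness of Fourier--Jacobi models: the Archimedean case}, J. Funct. Anal. 265 (2013).

\bibitem[M-W]{M-W} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge University Press, 1995.

\bibitem[Pa]{Pa} S. J. Patterson, \emph{A cubic analogue of the theta series I, II}, J. Reine Angew. Math. 296 (1977).

\bibitem[P-PS]{P-PS} S. J. Patterson and I. Piatetski-Shapiro, \emph{A cubic analogue of the cuspidal theta representations}, J. Math. Pures Appl. 63 (1984).

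\end{thebibliography}

\end{document}
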